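\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Span}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of the elliptical width formula]
{A Short Proof of the Extremal Formula for Elliptical Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A60, 47A12, 15A42, 47A30}
\keywords{Positive block matrix, numerical range, elliptical width,
diagonal scaling, essentially Hermitian matrix}

\begin{document}

\begin{abstract}
For \(X\in M_n(\mathbb C)\), \(n\geq2\), the elliptical width
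\(\delta_2(X)\) is the greatest length of a minor axis among the
numerical ranges of the two-dimensional compressions of \(X\).
Sababheh recently showed that
\[
\sup_{\left(\begin{smallmatrix}A&X\\X^*&B\end{smallmatrix}\right)\geq0}
\left\{\norm{\begin{pmatrix}A&X\\X^*&B\end{pmatrix}}-\norm{A+B}\right\}
=\delta_2(X),
\]
and deduced a conjecture of Bourin and Lee. We give a short proof of
this formula, including both inequalities. The lower bound needs no
eigenvalue perturbation estimates: we write down diagonal blocks \(A,B\)
for which \(A^{-1/2}XB^{-1/2}\) tends to zero entrywise, and read the
norm defect from a \(2\times2\) submatrix. The same blocks give a
slightly better error term, and the conjecture follows in a few further
lines.
\end{abstract}

\maketitle

\section{Introduction}

Consider a positive semidefinite matrix with four blocks of equal size,
\begin{equation}\label{eq:M}
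M=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}\geq0,
\qquad A,B,X\in M_n(\mathbb C),\quad n\geq2.
\end{equation}
The operator norm of \(M\) can exceed that of its partial trace \(A+B\).
We call \(\norm{M}-\norm{A+B}\) the \emph{defect} of \(M\). Its possible
size is tied to the numerical range of \(X\); see
\cite{BourinLee,BourinMhanna,Hayashi}.

We write \(\ip{x}{y}=x^*y\). For a matrix \(T\), the numerical range is
\(W(T)=\{\ip{x}{Tx}:\norm{x}=1\}\), the diameter of the largest disk in
\(W(T)\) is \(\delta(T)\), and the compression of \(T\) to a subspace
\(S\) is \(T_S\). Bourin and Lee \cite[Theorem 2.1]{BourinLee} bounded
the defect by the \emph{elliptical width}
\[
\delta_2(X)=\sup_{\dim S=2}\delta(X_S),
\]
that is, they proved
\begin{equation}\label{eq:BL}
\norm{M}\leq\norm{A+B}+\delta_2(X).
\end{equation}
The last term vanishes if \(X\) is \emph{essentially Hermitian}, meaning
that \(X=\alpha H+\beta I\) with \(H=H^*\) and
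\(\alpha,\beta\in\mathbb C\). Following a partial result of Hayashi
\cite{Hayashi}, they conjectured that no other \(X\) has nonpositive
defect for all choices of \(A\) and \(B\) in \eqref{eq:M}
\cite[Conjecture 3.3]{BourinLee}.

Sababheh \cite{Sababheh} settled the conjecture by computing
\[
\Phi(X)=\sup\left\{\norm{M}-\norm{A+B}:
M=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}\geq0\right\}
\]
for every \(X\). His main theorem is
\begin{equation}\label{eq:main}
\Phi(X)=\delta_2(X).
\end{equation}
To obtain \(\Phi(X)\geq\delta_2(X)\), he triangularizes a compression
\(X_S\), forms a Hermitian block matrix depending on a large parameter,
locates its two extreme eigenvalues by means of two perturbation lemmas,
and subtracts the least eigenvalue to reach a positive matrix. We know
of no other proof.

The aim of this note is to prove \eqref{eq:main} without that spectral
analysis. In a basis where the \((2,1)\) entry of \(X\) vanishes, take
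\[
A=\diag(2t,\varepsilon,t,\ldots,t),\qquad
B=\diag(\varepsilon,2t,t,\ldots,t).
\]
As \(t\to\infty\), the scaling \(X\mapsto A^{-1/2}XB^{-1/2}\) sends
every entry to zero, except possibly the one that is zero already. So
\(M\) is eventually positive, and its defect is visible in a
\(2\times2\) submatrix.

The ingredients have the following sources. Working in a Schur basis of
\(X_S\), with opposite large weights on its two vectors, is Sababheh's
idea. For \(n=3\) and \(\varepsilon=1/t\), the matrices \(A,B\) above
are those used by Aouichaoui and Lee \cite[Theorem 5.1]{AouichaouiLee}
for one particular \(X\), the cyclic permutation matrix, where \(M\)
splits into \(2\times2\) blocks. Our contribution is the observation
that these weights work for every \(X\), for the entrywise reason just
given. We also shorten the passage from \eqref{eq:main} to the
conjecture. Inequality \eqref{eq:BL} is reproved for completeness, along
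the lines of \cite{BourinLee,BourinMhanna}. Beyond basic linear algebra,
the only result we quote is the elliptical range theorem.

Section 2 recalls that theorem and proves \eqref{eq:BL}. Section 3
contains the construction and the proof of \eqref{eq:main}, followed by
an explicit error term. Sections 4 and 5 recover the two applications
made in \cite{Sababheh}, to the conjecture and to normal off-diagonal
blocks.

\section{Two-dimensional geometry and the upper estimate}

We use the elliptical range theorem in the following form; see
\cite{Li}.

\begin{lemma}[Elliptical range theorem]\label{lem:ellipse}
The numerical range of
\(T=\left(\begin{smallmatrix}\alpha&z\\0&\beta\end{smallmatrix}\right)\)
is a possibly degenerate elliptical disk with foci \(\alpha,\beta\) and
minor axis of length \(|z|\).
\end{lemma}

Such a set contains a disk of diameter \(|z|\) and lies in a strip of
width \(|z|\), so \(\delta(T)=|z|\). In other words, if \(u,v\) is an
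orthonormal basis of \(S\), then
\begin{equation}\label{eq:pair}
\ip{v}{Xu}=0\quad\Longrightarrow\quad\delta(X_S)=|\ip{u}{Xv}|.
\end{equation}
By Schur triangularization, every two-dimensional \(S\) has an
orthonormal basis with \(\ip{v}{Xu}=0\).

\begin{lemma}[Bourin--Lee]\label{lem:upper}
Every matrix \eqref{eq:M} satisfies
\(\norm{M}\leq\norm{A+B}+\delta_2(X)\).
\end{lemma}

\begin{proof}
Choose a two-dimensional \(S\) containing both halves of an eigenvector
of \(M\) for the eigenvalue \(\norm{M}\). Compressing all four blocks to
\(S\) preserves positivity and \(\norm{M}\), and does not increase
\(\norm{A+B}\). We may therefore assume \(n=2\). Put \(d=\delta(X)\).

Conjugation by \(\diag(I,\omega I)\), \(|\omega|=1\), replaces \(X\) by
\(\omega X\). So we may also assume that \(W(X)\) lies in a vertical
strip of width \(d\), that is,
\[
(c-d)I\leq X+X^*\leq(c+d)I\qquad\text{for some }c\in\mathbb R.
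\]
Let \(P,Q\) be the two block columns of \(M^{1/2}\). Then
\(M=PP^*+QQ^*\), and also \(A=P^*P\), \(X=P^*Q\), \(B=Q^*Q\). Hence
\[
\norm{P\pm Q}^2=\lambda_{\max}\bigl(A+B\pm(X+X^*)\bigr)
\leq\norm{A+B}+d\pm c.
\]
Since \(2M=(P+Q)(P+Q)^*+(P-Q)(P-Q)^*\), adding the two estimates gives
\(2\norm{M}\leq2\norm{A+B}+2d\).
\end{proof}

\section{The norm-defect formula}

The next theorem is the core of the proof.

\begin{theorem}[Diagonal lifting]\label{thm:lifting}
Let \(X\in M_n(\mathbb C)\), let \(S\subset\mathbb C^n\) have dimension
two, and let \(\varepsilon>0\). There are \(A,B\in M_n(\mathbb C)\) such
that
\[
M=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}\geq0
\qquad\text{and}\qquad
\norm{M}-\norm{A+B}\geq\delta(X_S)-\varepsilon.
\]
\end{theorem}

\begin{proof}
Extend a Schur basis \(e_1,e_2\) of \(S\) to an orthonormal basis of
\(\mathbb C^n\), and write all matrices in this basis. Then
\(X=(x_{ij})\) has \(x_{21}=0\) and, by \eqref{eq:pair},
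\(|x_{12}|=\delta(X_S)\). For \(t>0\), set
\begin{equation}\label{eq:AB}
\begin{aligned}
A&=\diag(a_1,\ldots,a_n)=\diag(2t,\varepsilon,t,\ldots,t),\\
B&=\diag(b_1,\ldots,b_n)=\diag(\varepsilon,2t,t,\ldots,t).
\end{aligned}
\end{equation}
The matrix \(M\) is congruent to
\[
\begin{pmatrix}I&K\\K^*&I\end{pmatrix},
\qquad
K=A^{-1/2}XB^{-1/2}=\left(\frac{x_{ij}}{\sqrt{a_ib_j}}\right).
\]
As \(t\to\infty\), we have \(a_ib_j\to\infty\) unless \((i,j)=(2,1)\),
and \(x_{21}=0\). Thus \(K\to0\), and \(M\geq0\) for large \(t\).

Finally, \(\norm{A+B}=2t+\varepsilon\), while rows and columns \(1\) and
\(n+2\) of \(M\) give
\[
\norm{M}\geq
\norm{\begin{pmatrix}2t&x_{12}\\\overline{x_{12}}&2t\end{pmatrix}}
=2t+\delta(X_S).\qedhere
\]
\end{proof}

\begin{theorem}[Sababheh's formula]\label{thm:main}
If \(n\geq2\) and \(X\in M_n(\mathbb C)\), then \(\Phi(X)=\delta_2(X)\).
\end{theorem}

\begin{proof}
Lemma \ref{lem:upper} gives \(\Phi(X)\leq\delta_2(X)\). Theorem
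\ref{thm:lifting} gives \(\Phi(X)\geq\delta(X_S)-\varepsilon\) for every
two-dimensional \(S\) and every \(\varepsilon>0\).
\end{proof}

This completes the proof of the main theorem. Although no rate is needed
for it, one is easy to supply. With \(m=\norm{X}\) and \(t>m\), Theorem
3.1 of \cite{Sababheh} provides a matrix \eqref{eq:M} whose defect lies
between
\[
\delta(X_S)-\frac{m^2}{t-m}
\qquad\text{and}\qquad
\delta(X_S)+\frac{m^2}{t+\delta(X_S)-m}.
\]
The following statement contains this one, the case \(X=0\) being
trivial.

\begin{proposition}[Explicit error term]\label{prop:rate}
Let \(t\geq m=\norm{X}>0\) and \(\varepsilon=m^2/t\). Then the blocks
\eqref{eq:AB} give a positive \(M\) with defect at least
\(\delta(X_S)-m^2/t\). Equality can be arranged by adding a nonnegative
multiple of \(I\) to \(M\).
\end{proposition}

\begin{proof}
We have \(\varepsilon\leq t\) and
\(A^{-1}\leq t^{-1}I+(\varepsilon^{-1}-t^{-1})e_2e_2^*\). The vector
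\(X^*e_2\) is orthogonal to \(e_1\) and has norm at most \(m\), so
\(X^*e_2e_2^*X\leq m^2(I-e_1e_1^*)\). Therefore
\[
X^*A^{-1}X\leq\varepsilon I+(t-\varepsilon)(I-e_1e_1^*)
=\diag(\varepsilon,t,\ldots,t)\leq B,
\]
and \(M\geq0\) by the Schur complement criterion. The defect is bounded
below as in Theorem \ref{thm:lifting}. Adding \(sI\) to \(M\), with
\(s\geq0\), raises \(\norm{M}\) by \(s\) and \(\norm{A+B}\) by \(2s\),
so it lowers the defect by exactly \(s\).
\end{proof}

\section{Zero width and the Bourin--Lee conjecture}

To deduce the conjecture we need to know when \(\delta_2\) vanishes. The
answer is \cite[Proposition 4.1]{Sababheh}, where it is related to
earlier work of Farenick and proved by commutator computations. A single
test vector is enough once \(X\) is known to be normal.

\begin{proposition}\label{prop:zero}
We have \(\delta_2(X)=0\) if and only if \(X\) is essentially Hermitian.
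\end{proposition}

\begin{proof}
If \(X\) is essentially Hermitian, then \(W(X)\) lies in a line, and so
does every \(W(X_S)\). Hence \(\delta_2(X)=0\).

Conversely, let \(\delta_2(X)=0\). By \eqref{eq:pair}, any two
orthogonal vectors \(u,v\) satisfy
\[
\ip{v}{Xu}=0\quad\Longrightarrow\quad\ip{u}{Xv}=0.
\]
Applied to pairs of vectors from a Schur basis of \(X\), this shows that
\(X=\diag(\mu_1,\ldots,\mu_n)\) in that basis. Now take
\(u=(1,\ldots,1)^{T}\). The implication says that every vector
orthogonal to \(u\) and \(Xu\) is orthogonal to \(X^*u\). Hence
\(X^*u=au+bXu\) for some \(a,b\in\mathbb C\), that is,
\[
\overline{\mu_j}=a+b\mu_j,\qquad j=1,\ldots,n.
\]
The solutions of \(\overline\mu=a+b\mu\) form a real affine subspace of
\(\mathbb C\), which is proper because conjugation is not complex
affine. So the \(\mu_j\) lie on a line, and \(X\) is essentially
Hermitian.
\end{proof}

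\begin{theorem}[The Bourin--Lee conjecture, \cite{Sababheh}]
For \(X\in M_n(\mathbb C)\), \(n\geq2\), the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\norm{M}\leq\norm{A+B}\) for every matrix \eqref{eq:M} with
off-diagonal block \(X\);
\item \(X\) is essentially Hermitian.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) says that \(\Phi(X)\leq0\). By Theorem \ref{thm:main} this
means \(\delta_2(X)=0\), and Proposition \ref{prop:zero} applies.
\end{proof}

\section{Normal off-diagonal blocks}

Let \(\lambda_1\geq\lambda_2\geq\cdots\) denote the eigenvalues of a
Hermitian matrix. When \(X\) is normal with spectrum in a disk of radius
\(r\), Bourin and Lee \cite[Corollary 2.4]{BourinLee} showed that
\(\lambda_{1+2j}(M)\leq\lambda_{1+j}(A+B)+r\), and they asked whether
\(r\) can be lowered. It cannot, by \cite{AouichaouiLee} for \(j=0\) and
by \cite{Sababheh} for all \(j\). We record how their example and the
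direct-sum step of \cite{Sababheh} fit with Theorem \ref{thm:lifting}.

\begin{corollary}[Sharpness of the radius]
Given an integer \(j\geq0\) and \(r,\varepsilon>0\), there is a matrix
\eqref{eq:M} with \(X/r\) unitary and
\[
\lambda_{1+2j}(M)\geq\lambda_{1+j}(A+B)+r-\varepsilon.
\]
\end{corollary}

\begin{proof}
The matrix
\[
X_0=r\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}
\]
has \(x_{21}=0\) and \(x_{12}=r\). Theorem \ref{thm:lifting}, with
\(S=\Span\{e_1,e_2\}\), gives blocks \(A_0,B_0\) and a positive \(M_0\)
of defect at least \(r-\varepsilon\). Replace each block by the direct
sum of \(2j+1\) copies of itself. The resulting \(M\) is permutation
similar to \(M_0^{\oplus(2j+1)}\), so it is positive,
\(\lambda_{1+2j}(M)=\norm{M_0}\), and
\(\lambda_{1+j}(A+B)=\norm{A_0+B_0}\).
\end{proof}

\section{Concluding remarks}

Each of the three weights in \eqref{eq:AB} has one job. The weights
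\(2t\) meet at the entry \(x_{12}\) and make \(\norm{M}\) large. The
weights \(\varepsilon\) keep \(\norm{A+B}\) close to \(2t\), and they
are compatible with positivity because they meet only at the zero entry
\(x_{21}\). The weights \(t\) are large enough to absorb the rest of
\(X\), and small enough not to affect \(\norm{A+B}\).

Sababheh also asks whether, for fixed \(X\) and \(j\geq1\), the supremum
of \(\lambda_{1+2j}(M)-\lambda_{1+j}(A+B)\) is again \(\delta_2(X)\).
This fails for \(j=n-1\) whenever \(\delta_2(X)>0\), since
\(\lambda_{2n-1}(M)\leq\lambda_n(A+B)\), as Bourin and Lee note after
\cite[Theorem 2.1]{BourinLee}. Our construction does not determine the
supremum for \(1\leq j\leq n-2\).

\end{document}
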